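\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thmConnected}}
\newtheorem*{introB}{Theorem \ref{thmFlacet}}
\newtheorem*{introC}{Theorem \ref{thmPoset}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\GG}{\mathcal G}
\newcommand{\we}{\operatorname{A}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tutte}{\textsc{Tutte}}

\title[Connected Flats, Flacets and the Tutte Polynomial]{Computing the \textsc{Tutte} Polynomial of a Matroid from its Connected Flats and from its Flacets}
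\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B35; Secondary 05C31, 52B40, 68Q17}
\keywords{Matroid theory, Tutte polynomial, $\GG$-invariant, cyclic flats, connected flats, flacets}

\begin{document}

\begin{abstract}
The \Tutte{} polynomial of a matroid, and indeed every valuative invariant, is known to be determined by a condensed configuration of its cyclic flats. We show that only the \emph{connected} cyclic flats are needed, and that they yield the \Tutte{} polynomial in polynomial time. For a connected matroid one can pass further to the \emph{flacets}, which index the nontrivial facets of the base polytope: their cardinalities and ranks, together with the relations of inclusion and disjointness, determine all valuative invariants. Here disjointness cannot be omitted, the data cannot be condensed, and a running time exponential in the number of flacets is unavoidable under the counting exponential time hypothesis.
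\end{abstract}

\maketitle

\section{Introduction}

Many matroids share one \Tutte{} polynomial, so it is natural to ask which part of a matroid $M$ this polynomial depends on. Eberhardt \cite{Eb14} showed that it is enough to know the \emph{configuration} of $M$, which is the abstract lattice $\ZZ(M)$ of cyclic flats labelled by cardinality and rank. Even a \emph{condensed configuration} suffices, which records only incidence numbers between classes of cyclic flats. Bonin and Kung \cite[Theorem 7.3]{BK} extended the first statement to Derksen's $\GG$-invariant, which determines all valuative invariants \cite{DF}. Eberhardt \cite{Eb26} recently did the same for the second, building on Hampe's expansion over chains of cyclic flats \cite{Hampe}. All these results take the whole lattice $\ZZ(M)$ into account. This paper asks which cyclic flats are needed.

Throughout, $M$ has $n\geq 2$ elements and neither loops nor coloops. Section \ref{secBackground} collects the facts we use. In Section \ref{secIdentities} we factor the rank generating polynomial into power series indexed by the connected flats, adapting the multiplicative expansion for graphs of Tutte \cite{Tutte} and Biggs \cite[Chapters 11--12]{Biggs}.

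A family of cyclic flats is called \emph{admissible} if it contains the ground set and every cyclic flat $X$ for which $M|X$ is connected. In Section \ref{secConnected} we define condensed configurations of such families and prove:

\begin{introA}
A condensed configuration of any admissible family determines the $\GG$-invariant of $M$. If it has $b$ blocks, the \Tutte{} polynomial can be computed from it in time $b^2n^{O(1)}$.
\end{introA}

For the largest admissible family, $\ZZ(M)$, this gives the statements quoted above. The smallest one can have $O(n)$ members while $\ZZ(M)$ has exponentially many (Example \ref{expSavings}).

In Section \ref{secFlacet} we discard still more flats. A \emph{flacet} of a connected matroid $M$ is a nonempty proper cyclic flat $F$ for which both $M|F$ and $M/F$ are connected. A \emph{flacet configuration} records the cardinalities and ranks of the ground set and the flacets, which flacets contain which, and which are disjoint (cf.\ Figure \ref{figBook}). In fact only a part of the disjointness relation is required, and this part is visible in the configuration.

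\begin{introB}
Let $M$ be connected with $m$ flacets. A flacet configuration of $M$ determines the configuration and the $\GG$-invariant of $M$. The \Tutte{} polynomial can be computed from it in time $2^{O(m)}n^{O(1)}$.
\end{introB}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
  \draw (0,0.3)--(0,2.7);
  \foreach \x in {0.7,1.4,2.1}{\draw (0,0.3)--(\x,1.5)--(0,2.7); \fill (\x,1.5) circle (2.5pt);}
  \fill (0,0.3) circle (2.5pt) (0,2.7) circle (2.5pt);
  \foreach \x in {4,5,6}{\draw (5,0)--(\x,1) (\x,2)--(5,3); \fill (\x,1) circle (2.5pt) (\x,2) circle (2.5pt);}
  \draw (4,1)--(4,2)--(5,1)--(6,2)--(6,1)--(5,2)--(4,1);
  \fill (5,0) circle (2.5pt) (5,3) circle (2.5pt);
  \node[right] at (6.1,0) {\small$(0,0)$};
  \node[right] at (6.1,1) {\small$(3,2)$};
  \node[right] at (6.1,2) {\small$(5,3)$};
  \node[right] at (6.1,3) {\small$(7,4)$};
  \foreach \x in {9,10,11}{\draw (\x,2)--(10,3); \fill (\x,2) circle (2.5pt);}
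  \fill (10,3) circle (2.5pt);
  \node[right] at (11.1,2) {\small$(5,3)$};
  \node[right] at (11.1,3) {\small$(7,4)$};
\end{tikzpicture}
\caption{Three triangles with a common edge, the configuration of the cycle matroid, and its flacet configuration. Each level is labelled by cardinality and rank. No two flacets are disjoint.}
\label{figBook}
\end{figure}

In their uncondensed form, both kinds of data thus allow us to rebuild the configuration (see also Lemma \ref{lemmaRebuild}). The gain lies in the number of flats that have to be known and, for Theorem \ref{thmConnected}, in the running time.

One would like the labelled poset of flacets to suffice by itself, in exact analogy with \cite{Eb14}. Section \ref{secLimits} shows that this is false.

\begin{introC}
There are two connected matroids of rank $48$ on $96$ elements whose posets of flacets, labelled by cardinality and rank, are isomorphic, but whose \Tutte{} polynomials differ.
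\end{introC}

We also show there that flacet configurations cannot be condensed, that counting bases from them is $\#\mathrm P$-hard, and that the exponent $O(m)$ in Theorem \ref{thmFlacet} is optimal under the counting exponential time hypothesis.

\section{Background}\label{secBackground}

We follow \cite{Oxley} for the basics of matroid theory. The matroid $M$ has ground set $E$, rank function $r$, closure operator $\cl$ and nullity function $\eta(A)=|A|-r(A)$. A nonempty set $A$ is called \emph{connected} or \emph{disconnected} according as $M|A$ is, and the \emph{components} of $A$ are those of $M|A$. The intersection of the empty family of sets is $E$.

\subsection{Cyclic flats}
A flat is \emph{cyclic} if it is a union of circuits. We write $\ZZ(M)$ for the lattice of cyclic flats and $\CC(M)$ for the set of connected ones. The members of $\CC(M)$ are exactly the connected flats with at least two elements. The following facts are standard, cf.\ \cite{BdM,Oxley}.

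\begin{remark}\label{remBasic}
Let $X\subseteq Y$ be cyclic flats and let $\cS\subseteq\ZZ(M)$.
\begin{enumerate}
\item The cyclic flats of $M^*$ are the complements of those of $M$. The rank function of $M^*$ satisfies $r^*(E-A)=\eta(E)-\eta(A)$.
\item The cyclic flats of $M|Y/X$ are the sets $Z-X$ with $Z\in\ZZ(M)$ and $X\subseteq Z\subseteq Y$. The cyclic flats of a direct sum are the unions of cyclic flats of the summands. In particular, $X\cup S\in\ZZ(M)$ whenever $S$ is a union of components of $M|Y/X$.
\item The meet of $\cS$ is the union of the circuits contained in $\bigcap\cS$. It has the same nullity as $\bigcap\cS$.
\item The join of $\cS$ is $Z=\cl(\bigcup\cS)$. If $\cS\subseteq\CC(M)$, then each member of $\cS$ lies in one component of $Z$, and each component is the join of the members it contains.
\item The function $\eta$ is monotone and supermodular, and $\eta(A)<\eta(Y)$ for all $A\subsetneq Y$.
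\end{enumerate}
\end{remark}

To construct examples we use the axioms of Sims and of Bonin and de Mier.

\begin{theorem}[\cite{BdM}]\label{thmAxioms}
Let $\ZZ$ be a family of subsets of $E$ and $r\colon\ZZ\to\mathbb Z$ a function. There is a matroid on $E$ with cyclic flats $\ZZ$ whose rank function extends $r$ if and only if
\begin{enumerate}
\item[(Z0)] $\ZZ$ is a lattice under inclusion,
\item[(Z1)] $r$ vanishes on its least element,
\item[(Z2)] $0<r(Y)-r(X)<|Y-X|$ for all $X\subsetneq Y$ in $\ZZ$, and
\item[(Z3)] $r(X)+r(Y)\geq r(X\vee Y)+r(X\wedge Y)+|(X\cap Y)-(X\wedge Y)|$ for all $X,Y\in\ZZ$.
\end{enumerate}
A set $A$ is independent in this matroid if and only if $|A\cap Z|\leq r(Z)$ for all $Z\in\ZZ$.
\end{theorem}

\subsection{Rank generating polynomials and the $\GG$-invariant}
For $k\geq1$ and $Y\subseteq E$ put
\[
R_k(Y):=\sum_{A_1\subseteq\dots\subseteq A_k\subseteq Y}\ \prod_{i=1}^k s_i^{r(A_i)}u_i^{|A_i|}.
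\]
Up to a change of variables these are Wakefield's chain \Tutte{} polynomials \cite{Wakefield} of $M|Y$. The first one is equivalent to the \Tutte{} polynomial, since
\begin{equation}\label{eqTutte}
T(M;x+1,y+1)=x^{r(E)}R_1(E)\big|_{s_1=(xy)^{-1},\ u_1=y}.
\end{equation}

The \emph{$\GG$-invariant} \cite{Derksen} records the multiset of sequences $(r(A_1),\dots,r(A_n))$ over all chains $A_1\subset\dots\subset A_n=E$ with $|A_i|=i$. It can therefore be read off from the coefficient of $u_1u_2^2\cdots u_n^n$ in $R_n(E)$. By a theorem of Derksen and Fink \cite{DF}, matroids with the same $\GG$-invariant agree in every valuative invariant.

\section{Identities for cluster series}\label{secIdentities}

We factor $R_k(Y)$ over the flats contained in $Y$. Disconnected flats contribute nothing to this product, and the factor of $Y$ itself is determined by the others.

Fix $k$, and write $s:=s_k$ and $\Lambda:=\mathbb Q[s_1,\dots,s_{k-1},u_1,\dots,u_k]$. As a polynomial in $s$, $R_k(Y)$ has degree $r(Y)$. Its constant term is $1$ because $M$ has no loops, so it belongs to the multiplicative group $1+s\Lambda[[s]]$.

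\begin{definition}
The \emph{cluster series} $Q_k(Y)\in1+s\Lambda[[s]]$ of the flats $Y$ of $M$ are defined recursively by
\begin{equation}\label{eqCluster}
R_k(Y)=\prod_{X\subseteq Y,\ X\text{ a flat}}Q_k(X).
\end{equation}
\end{definition}

These series have integer coefficients, and $Q_k(\emptyset)=1$. The next lemma is a matroid version of the expansion in \cite{Tutte,Biggs}.

\begin{lemma}\label{lemmaCluster}
Let $Y$ be a flat.
\begin{enumerate}
\item $Q_k(Y)\equiv1\pmod{s^{r(Y)}}$.
\item If $Y$ is disconnected, then $Q_k(Y)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w(\mathbf A)$ be the monomial that a chain $\mathbf A=(A_1\subseteq\dots\subseteq A_k)$ contributes to $R_k$. Then
\[
\log R_k(Y)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\sum_{\mathbf A^1,\dots,\mathbf A^j}w(\mathbf A^1)\cdots w(\mathbf A^j),
\]
where each $\mathbf A^i$ runs over the chains in $Y$ with $A^i_k\neq\emptyset$. Each $w(\mathbf A^i)$ is divisible by $s$, so every power of $s$ receives only finitely many terms.

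For a flat $X\subseteq Y$ let $\varphi(X)$ be the sum of the terms with $\cl(A^1_k\cup\dots\cup A^j_k)=X$. This sum does not depend on $Y$, and $\log R_k(Y)=\sum_{X\subseteq Y}\varphi(X)$ holds for every flat $Y$. Comparing with \eqref{eqCluster} gives $Q_k(X)=\exp\varphi(X)$. Every term of $\varphi(X)$ has degree $\sum_i r(A^i_k)\geq r(X)$ in $s$, which proves the claim.

(2) We use induction on $|Y|$. Write $M|Y=M|Y_1\oplus M|Y_2$ with nonempty flats $Y_1,Y_2$, so that $R_k(Y)=R_k(Y_1)R_k(Y_2)$. A flat $X\subsetneq Y$ lying in neither $Y_1$ nor $Y_2$ is disconnected, and hence $Q_k(X)=1$. The only flat lying in both is $\emptyset$. So \eqref{eqCluster} reads $R_k(Y)=Q_k(Y)R_k(Y_1)R_k(Y_2)$, and $Q_k(Y)=1$.
\end{proof}

Recall that a family $\cA$ is \emph{admissible} if $\CC(M)\cup\{E\}\subseteq\cA\subseteq\ZZ(M)$. The connected flats outside $\cA$ are the flats with one element. They all have the cluster series $\varepsilon_k:=R_k(\{e\})$, which depends on neither $e$ nor $M$. The flats of rank one partition $E$, so the number of one-element flats inside a flat $Y$ is
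\begin{equation}\label{eqSigma}
\sigma(Y)=|Y|-\sum_{X\in\cA,\ X\subseteq Y,\ r(X)=1}|X|.
\end{equation}

Lemma \ref{lemmaCluster} will give all coefficients of $R_k(Y)$ except the leading one. Following the idea of \cite[Section 3]{Eb14}, we recover this one from a specialization that forgets the rank. Put $W_k(Y):=R_k(Y)|_{s=1}$. Summing over $A_k$ first, we find
\begin{equation}\label{eqW}
\begin{aligned}
W_1(Y)&=(1+u_1)^{|Y|},\\
W_k(Y)&=(1+u_k)^{|Y|}\,R_{k-1}(Y)\big|_{u_{k-1}\mapsto u_{k-1}u_k/(1+u_k)}\qquad(k\geq2).
\end{aligned}
\end{equation}
For $f\in\Lambda[[s]]$ let $\tau_d(f)$ be the sum of the terms of $f$ of degree less than $d$ in $s$.

\begin{lemma}\label{lemmaRecursion}
Let $\cA$ be admissible, $Y\in\cA$, $d=r(Y)$ and
\[
\Pi:=\varepsilon_k^{\sigma(Y)}\prod_{X\in\cA,\ X\subsetneq Y}Q_k(X).
\]
Then
\[
R_k(Y)=\tau_d(\Pi)+s^d\bigl(W_k(Y)-\tau_d(\Pi)|_{s=1}\bigr)
\quad\text{and}\quad
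Q_k(Y)=R_k(Y)\,\Pi^{-1}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{eqCluster} and Lemma \ref{lemmaCluster}(2) give $R_k(Y)=\Pi\,Q_k(Y)$. By Lemma \ref{lemmaCluster}(1), $\tau_d(R_k(Y))=\tau_d(\Pi)$. Since $R_k(Y)$ has degree $d$ in $s$, only the coefficient of $s^d$ remains, and setting $s=1$ determines it.
\end{proof}

\section{Condensed configurations of connected flats}\label{secConnected}

We carry the definitions of \cite[Section 5]{Eb14} over from $\ZZ(M)$ to admissible families, and run the recursion of Lemma \ref{lemmaRecursion} on the blocks.

\begin{definition}
A \emph{condensation} of an admissible family $\cA$ is a partition $P$ of $\cA$ such that for all blocks $B,C\in P$
\begin{enumerate}
\item the members of $B$ have a common cardinality $n_B$ and rank $r_B$, and
\item every $Y\in C$ contains the same number $\we_P(B,C)$ of members of $B$.
\end{enumerate}
The matrix $\we_P$ together with the labels $(n_B,r_B)$ is a \emph{condensed configuration} of $\cA$.
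\end{definition}

For the partition into singletons this is the abstract poset $(\cA,\subseteq)$ labelled by cardinality and rank.

\begin{example}\label{expSavings}
1.) Replace each element of $U_{j-1,j}$, $j\geq3$, by a parallel pair. The resulting matroid on $2j$ elements has $2^j-j$ cyclic flats. Only $j+1$ of them are connected, namely the pairs and $E$.

2.) The connected cyclic flats of $M(K_h)$, $h\geq3$, are the complete subgraphs on at least three vertices. Sorting them by size gives a condensation with $h-2$ blocks and matrix $\bigl(\binom ji\bigr)_{3\leq i,j\leq h}$.
\end{example}

\begin{theorem}\label{thmConnected}
A condensed configuration of any admissible family determines the $\GG$-invariant of $M$. If it has $b$ blocks, the \Tutte{} polynomial can be computed from it in time $b^2n^{O(1)}$.
\end{theorem}

\begin{proof}
We claim that for every block $C$, the series $R_k(Y)$ and $Q_k(Y)$ are the same for all $Y\in C$ and can be computed from the condensed configuration. We then denote them by $R_k(C)$ and $Q_k(C)$. The proof is by induction on $k$ and, for fixed $k$, on $r_C$.

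Let $Y\in C$. By \eqref{eqSigma},
\[
\sigma(Y)=n_C-\sum_{B:\,r_B=1}\we_P(B,C)\,n_B.
\]
By \eqref{eqW}, $W_k(Y)$ is determined by $n_C$ and, if $k\geq2$, by $R_{k-1}(C)$. Every $X\in\cA$ with $X\subsetneq Y$ has smaller rank than $Y$. So the product in Lemma \ref{lemmaRecursion} is
\[
\Pi=\varepsilon_k^{\sigma(Y)}\prod_{B:\,r_B<r_C}Q_k(B)^{\we_P(B,C)},
\]
and that lemma proves the claim. The block $\{E\}$ is the one with the largest $n_B$. Hence we obtain $R_n(E)$ and with it the $\GG$-invariant.

For the \Tutte{} polynomial we need only $k=1$. The recursion uses ring operations, inversion of series with constant term $1$, and the maps $f\mapsto\tau_d(f)$ and $f\mapsto\tau_d(f)|_{s=1}$ with $d\leq n$. All of these descend to the ring
\[
\mathbb Z[s,u_1]\big/\bigl(2^{n+1},\,s^{n+1},\,u_1^{n+1}\bigr),
\]
where each takes time $n^{O(1)}$. The exponents $\we_P(B,C)$ and $\sigma(Y)$ are at most $2^n$, so with repeated squaring $O(b^2n)$ operations suffice. The polynomial $R_1(E)$ has degree at most $n$ in each variable and coefficients between $0$ and $2^n$. It can therefore be read off from its image in this ring, and \eqref{eqTutte} gives the \Tutte{} polynomial.
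\end{proof}

\begin{remark}\label{remBlocks}
The proof computes the \Tutte{} polynomial of $M|Y$ for every $Y\in\cA$ and shows that it is constant on blocks. By Crapo \cite{Crapo}, a matroid with at least two elements is connected if and only if the coefficient of $x$ in its \Tutte{} polynomial is nonzero. So every condensation of $\ZZ(M)$ restricts to one of $\CC(M)\cup\{E\}$, and Theorem \ref{thmConnected} needs only a principal submatrix of the matrix used in \cite{Eb14,Eb26}.

This submatrix can be much smaller than any condensed configuration of $\ZZ(M)$. The characteristic polynomial of a direct sum of matroids $M(K_j)$, $j\geq3$, determines the multiset of the $j$. Hence a condensation of $\ZZ(M(K_h))$ has at least as many blocks as there are partitions of $h$ into parts of size at least $3$. This number grows faster than any power of $h$, while $h-2$ blocks suffice in Example \ref{expSavings}.
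\end{remark}

Without condensation, the omitted flats can be recovered one by one.

\begin{lemma}\label{lemmaRebuild}
The abstract poset of an admissible family $\cA$, labelled by cardinality and rank, determines the configuration of $M$.
\end{lemma}

\begin{proof}
By Remark \ref{remBlocks} we can recognize $\CC(M)$ inside $\cA$. We represent a cyclic flat by the set of its components, which is a subset of $\CC(M)$. Cardinality and rank are additive over components, and $Z\subseteq Z'$ holds if and only if each component of $Z$ lies in a component of $Z'$. It remains to decide which sets occur. We claim that $\cS\subseteq\CC(M)$ is the set of components of a cyclic flat if and only if
\begin{equation}\label{eqDirect}
r(X)>\sum_{F\in\cS,\ F\subseteq X}r(F)
\end{equation}
for every $X\in\CC(M)$ that contains at least two members of $\cS$.

If $\cS$ is such a set of components, then the union of the members contained in $X$ is a disconnected flat. It is properly contained in $X$ and its rank is the right-hand side, so \eqref{eqDirect} holds. Conversely, assume \eqref{eqDirect} and let $X$ be a component of the join of $\cS$. By Remark \ref{remBasic}(4), $X$ is the join of the members of $\cS$ it contains, so $r(X)$ is at most the sum of their ranks. Hence there is exactly one such member, and it equals $X$.
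\end{proof}

\section{Flacet configurations}\label{secFlacet}

We now reconstruct an admissible family from the flacets. In this section $M$ is connected; a general matroid can be treated one component at a time.

Let $\FF(M)$ be the set of flacets of $M$. The flacets of $M^*$ are their complements. The inequalities $\sum_{e\in F}x_e\leq r(F)$ with $F\in\FF(M)$ define exactly those facets of the base polytope that are not given by $x_e\geq0$ or $x_e\leq1$; see Feichtner and Sturmfels \cite{FS}, who also allow one-element flacets, and the closely related locked subsets of Chaourar \cite{Chaourar}. Thus the flacets, given as subsets of $E$ with their ranks, determine $M$. We forget the subsets.

\begin{definition}
A \emph{disjointness graph} of $M$ is a simple graph $\Gamma$ on $\FF(M)$ in which adjacent flacets are disjoint, and in which $F$ and $F'$ are adjacent whenever $\cl(F\cup F')$ is disconnected. A \emph{flacet configuration} of $M$ consists of
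\begin{enumerate}
\item the isomorphism class of $(\FF(M),\subseteq,\Gamma)$ for some disjointness graph $\Gamma$, with each flacet labelled by its cardinality and rank, and
\item the cardinality and rank of $E$.
\end{enumerate}
\end{definition}

If $\cl(F\cup F')$ is disconnected, then its components are $F$ and $F'$ by Remark \ref{remBasic}(4). So joining all disjoint pairs gives a disjointness graph, and so does joining only the pairs with disconnected join. For the latter choice the flacet configuration can be read off from the configuration, because an interval $[X,Y]$ of the configuration tells us whether $M|Y/X$ is connected (Remarks \ref{remBasic}(2) and \ref{remBlocks}). The following theorem holds for every choice.

\begin{theorem}\label{thmFlacet}
Let $M$ be connected with $m$ flacets. A flacet configuration of $M$ determines the configuration and the $\GG$-invariant of $M$. The \Tutte{} polynomial can be computed from it in time $2^{O(m)}n^{O(1)}$.
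\end{theorem}

\begin{example}
Let $M$ be the cycle matroid of $j\geq2$ triangles with a common edge, as in Figure \ref{figBook}. All $2^j-1$ nonempty unions of triangles are connected cyclic flats. The flacets are the $j$ unions of $j-1$ triangles.
\end{example}

In this example every connected cyclic flat is an intersection of flacets. This is true in general, and the task is to recognize the relevant sets of flacets from the abstract data.

\begin{definition}
A set $\cB\subseteq\FF(M)$ is \emph{codirect} if $Y=\bigcap\cB$ is a cyclic flat and the sets $E-G$, $G\in\cB$, are exactly the components of $M/Y$.
\end{definition}

Sets of at most one flacet are codirect. A codirect set $\cB$ is determined by its intersection $Y$. Since $M/Y=\bigoplus_{G\in\cB}M/G$, we have
\begin{equation}\label{eqLabel}
g(Y)=g(E)-\sum_{G\in\cB}\bigl(g(E)-g(G)\bigr)\qquad\text{for }g\in\{r,\eta\}.
\end{equation}

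\begin{lemma}\label{lemmaCodirect}\leavevmode
\begin{enumerate}
\item Subsets of codirect sets are codirect.
\item If $W$ is a subset of a flacet $G$, then $E-G$ lies in one component of $M/W$. Hence, for codirect $\cB$ and $\cB'$, we have $\bigcap\cB\subseteq\bigcap\cB'$ if and only if every member of $\cB'$ contains a member of $\cB$.
\item Every $X\in\CC(M)$ is the intersection of a codirect set.
\item If $W\neq E$ is a cyclic flat and $M/W$ is connected, then the components of $W$ are flacets.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Remark \ref{remBasic}(2). Statement (2) holds because $M/G$ is a connected minor of $M/W$.

For (3), let $D$ be a component of $M/X$. We have to show that $G=E-D$ is a flacet. It is a nonempty proper cyclic flat by Remark \ref{remBasic}(2), and $M/G=(M/X)|D$ is connected. The connected set $X$ lies in one component of $G$. Let $S$ be the union of the other components, so that $r(S)+r(G-S)=r(G)$. Since $D$ is a component of $M/X$, the number $r(Z\cup D)-r(Z)$ is the same for all $Z$ with $X\subseteq Z\subseteq G$. Taking $Z=G-S$ and $Z=G$ gives $r(S)+r(E-S)=r(E)$. As $M$ is connected, $S=\emptyset$.

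Statement (4) is (3) for the connected cyclic flat $E-W$ of $M^*$.
\end{proof}

\begin{lemma}\label{lemmaMinimal}
Let $\cB\subseteq\FF(M)$ be minimal among the sets that are not codirect, and let $W$ be its meet in $\ZZ(M)$. Then $M/W$ is connected.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_c$ be the components of $M/W$. By Lemma \ref{lemmaCodirect}(2), $\cB$ is the disjoint union of the sets $\cB_i=\{G\in\cB\mid E-G\subseteq D_i\}$. Let $W_i$ be the meet of $\cB_i$. We show that $W_i=E-D_i$.

The cyclic flat $E-D_i$ lies in every member of $\cB_i$, hence in $W_i$. On the other hand, $W\cup(W_i\cap D_i)$ is a cyclic flat by Remark \ref{remBasic}(2). It lies in every member of $\cB_i$. It also lies in the other members of $\cB$, because these contain $W\cup D_i$. So it lies in $W$, that is, $W_i\cap D_i=\emptyset$.

In particular $W_i\neq E$, so no $\cB_i$ is empty. Suppose $c\geq2$. Then each $\cB_i$ is a proper subset of $\cB$, hence codirect with intersection $W_i$. Since $M/W_i=(M/W)|D_i$ is connected, $\cB_i=\{E-D_i\}$. But then $\cB$ is codirect, a contradiction.
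\end{proof}

So the meet of a codirect set can be measured from above by \eqref{eqLabel}, while the meet of a minimal set that is not codirect can be measured from below, as a direct sum of flacets. Comparing the two measurements tells the cases apart.

\begin{definition}
For a nonempty set $\cB\subseteq\FF(M)$, let $\cB^{\downarrow}$ be the set of maximal elements among the flacets contained in every member of $\cB$. For $g\in\{r,\eta\}$ put
\[
\delta_g(\cB):=g(E)-\sum_{G\in\cB}\bigl(g(E)-g(G)\bigr)-\sum_{F\in\cB^{\downarrow}}g(F).
\]
We call $\cB$ an \emph{obstruction} if any two distinct members of $\cB^{\downarrow}$ are adjacent in $\Gamma$,
\[
\delta_\eta(\cB)\leq0\qquad\text{and}\qquad\bigl(\delta_r(\cB),\delta_\eta(\cB)\bigr)\neq(0,0).
\]
\end{definition}

This definition involves only the flacet configuration.

\begin{lemma}\label{lemmaObstruction}
A set of flacets is codirect if and only if none of its subsets is an obstruction.
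\end{lemma}

\begin{proof}
By Lemma \ref{lemmaCodirect}(1) it suffices to treat the following two cases.

\emph{Case 1: $\cB$ is nonempty and codirect.} We show that $\cB$ is not an obstruction. We may assume that the members of $\cB^{\downarrow}$ are pairwise adjacent, and hence pairwise disjoint. Their union $A$ lies in the cyclic flat $Y=\bigcap\cB$. By Remark \ref{remBasic}(5),
\[
\sum_{F\in\cB^{\downarrow}}\eta(F)\leq\eta(A)\leq\eta(Y).
\]
With \eqref{eqLabel} this gives $\delta_\eta(\cB)\geq0$. If $\delta_\eta(\cB)=0$, then $\eta(A)=\eta(Y)$ and so $A=Y$. In that case
\[
\delta_r(\cB)=\delta_r(\cB)+\delta_\eta(\cB)=|Y|-\sum_{F\in\cB^{\downarrow}}|F|=0.
\]

\emph{Case 2: $\cB$ is minimal among the sets that are not codirect.} We show that $\cB$ is an obstruction. Note that $|\cB|\geq2$. Let $Y=\bigcap\cB$ and let $W\subseteq Y$ be the meet of $\cB$. By Lemmas \ref{lemmaMinimal} and \ref{lemmaCodirect}(4), the components of $W$ are flacets. Every flacet contained in $Y$ lies in $W$ and, being connected, in one of these components. Thus $\cB^{\downarrow}$ is the set of components of $W$. The union of any two of them is a disconnected flat, so they are pairwise adjacent in $\Gamma$. Moreover $\sum_{F\in\cB^{\downarrow}}g(F)=g(W)$ for $g\in\{r,\eta\}$.

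By Remark \ref{remBasic}(3) we have $\eta(W)=\eta(Y)$. Since $E-Y$ is the union of the sets $E-G$, Remark \ref{remBasic}(1) gives
\[
\delta_\eta(\cB)=r^*(E-Y)-\sum_{G\in\cB}r^*(E-G)\leq0.
\]
Suppose that $\delta_\eta(\cB)=\delta_r(\cB)=0$. As $M^*$ has no loops, equality in the last display forces the sets $E-G$ to be pairwise disjoint, and $M^*|(E-Y)$ is the direct sum of its restrictions to them. So its dual $M/Y$ is disconnected. The disjointness also gives $0=\delta_r(\cB)+\delta_\eta(\cB)=|Y|-|W|$. Hence $Y=W$, which contradicts Lemma \ref{lemmaMinimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFlacet}]
Let $\cA$ be the family of intersections of codirect sets. It is admissible by Lemma \ref{lemmaCodirect}(3), and its members correspond bijectively to the codirect sets. Lemma \ref{lemmaObstruction} identifies these sets from the flacet configuration. Lemma \ref{lemmaCodirect}(2) gives the inclusions between their intersections, and \eqref{eqLabel} gives the ranks and cardinalities. In this way the labelled poset $\cA$, which has at most $2^m$ elements, is found in time $2^{O(m)}n^{O(1)}$. Now apply Lemma \ref{lemmaRebuild} and Theorem \ref{thmConnected}.
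\end{proof}

\begin{remark}
If $\FF(M)\cup\{\emptyset,E\}$ is a lattice, then $|\cB^{\downarrow}|\leq1$ for all nonempty $\cB$, and the graph $\Gamma$ is never consulted. For such matroids the labelled poset of flacets, together with $n$ and $r(E)$, already determines the configuration.
\end{remark}

\section{Limits of flacet configurations}\label{secLimits}

Compared with Theorem \ref{thmConnected}, Theorem \ref{thmFlacet} uses a second relation, allows no condensation and takes exponential time. We show that none of these differences can be removed, the last one under a standard complexity assumption.

Connectivity will be checked with the following consequence of Remark \ref{remBasic}(2).

\begin{remark}\label{remComplement}
If $X\subsetneq Y$ are cyclic flats and $M|Y/X$ is disconnected, then there are cyclic flats $Z_1,Z_2$ strictly between $X$ and $Y$ with $Z_1\cap Z_2=X$ and $Z_1\cup Z_2=Y$.
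\end{remark}

\subsection{Matroids with the same poset of flacets}

\begin{theorem}\label{thmPoset}
There are two connected matroids of rank $48$ on $96$ elements whose posets of flacets, labelled by cardinality and rank, are isomorphic, but whose \Tutte{} polynomials differ.
\end{theorem}

\begin{proof}
Let $E_0$ be the set of $21$ points of the projective plane of order $4$, and let $L_1,\dots,L_{15}$ be any $15$ of its lines. Let $N$ be the simple matroid of rank $3$ on $E_0$ whose lines with more than two points are the $L_i$. Its cyclic flats are $\emptyset$, the $L_i$ and $E_0$. Let $N'$ be a direct sum of $15$ copies of $U_{3,5}$ on further sets $D_1,\dots,D_{15}$.

Let $M$ be the free product of $N$ and $N'$ in the sense of Crapo and Schmitt \cite{CS}. Its cyclic flats are those of $N$, with their ranks in $N$, and the sets $E_0\cup\bigcup_{j\in J}D_j$ for $J\subseteq\{1,\dots,15\}$, with rank $3+3|J|$. The axioms of Theorem \ref{thmAxioms} are inherited from $N$ and $N'$. The matroid $M$ has $96$ elements and rank $48$.

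Every cyclic flat is comparable with $E_0$. By Remark \ref{remComplement}, $M|Y/X$ is therefore connected for all cyclic flats $X\subsetneq E_0\subsetneq Y$. In particular $M$, $M/L_i$ and $M|(E-D_j)$ are connected. So are $M|L_i\cong U_{2,5}$ and $M/(E-D_j)\cong U_{3,5}$. Contracting any other nonempty proper cyclic flat leaves a direct sum of at least two copies of $U_{3,5}$. This determines the flacets of $M$, and Remark \ref{remBasic}(1) gives those of $M^*$:
\[
\begin{array}{c|cc}
(\text{cardinality},\text{rank})&(5,2)&(91,45)\\\hline
M&L_1,\dots,L_{15}&E-D_1,\dots,E-D_{15}\\
M^*&D_1,\dots,D_{15}&E-L_1,\dots,E-L_{15}
\end{array}
\]
In both matroids every small flacet lies in every large one, and $M^*$ also has rank $48$. So the labelled posets are isomorphic.

The matroid $M$ has a set of rank $3$ with $21$ elements. In $M^*$ a union of $j$ of the sets $D_i$ has rank $2j$, and every other cyclic flat contains all the $D_i$. Hence a cyclic flat of $M^*$ of rank at most $3$ has nullity at most $3$. A flat has the same nullity as the largest cyclic flat inside it, so a set of rank $3$ in $M^*$ has at most $6$ elements. By \eqref{eqTutte}, the \Tutte{} polynomials of $M$ and $M^*$ differ.
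\end{proof}

Disjointness does separate these two matroids, since any two of the $L_i$ meet and no two of the $D_j$ do.

\subsection{Flacet configurations from bipartite graphs}

Let $H$ be a simple bipartite graph on $m$ vertices with nonempty classes $U$ and $V$. Put
\[
p:=6m+3,\qquad d:=pm,\qquad n:=3d+2.
\]
In an $n$-element set $E$ choose pairwise disjoint $p$-sets $F_u$, $u\in U$, and pairwise disjoint $p$-sets $D_v$, $v\in V$, such that $|F_u\cap D_v|$ is $2$ if $uv$ is an edge and $0$ otherwise. This is possible because $p>2m$ and $n>d$. For the same reasons each $F_u$ has an element outside all the $D_v$, and some $e_0\in E$ lies in none of the chosen sets. For $I\subseteq U$ and $J\subseteq V$ let
\[
F_I:=\bigcup_{u\in I}F_u,\qquad G_J:=E-\bigcup_{v\in J}D_v,\qquad G_v:=G_{\{v\}}.
\]
Then $F_I\subseteq G_J$ if and only if $I\cup J$ is a \emph{stable set} of $H$, that is, spans no edge.

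\begin{lemma}\label{lemmaGraph}
For $d+1\leq t\leq2d+1$ there is a connected matroid $M_t(H)$ on $E$ whose cyclic flats are the sets $F_I$, of rank $(p-1)|I|$, and the sets $G_J$, of rank $t-|J|$. Its flacets are the $m$ sets $F_u$ and $G_v$. Its bases are the $t$-sets that contain no $F_u$ and meet every $D_v$.
\end{lemma}

\begin{proof}
We check the axioms of Theorem \ref{thmAxioms}, of which (Z1) is clear. The $F_I$ form a Boolean lattice under union and intersection, and so do the $G_J$. Within each of them (Z2) holds, and (Z3) holds with equality.

Now consider a pair $F_I,G_J$. Because of $e_0$, no set of the second kind lies in one of the first kind. Let $a$ be the number of edges between $I$ and $J$, and let $I_1\subseteq I$ and $J_1\subseteq J$ be the sets of their ends. The pair has meet $F_{I-I_1}$ and join $G_{J-J_1}$, which proves (Z0). The left side of (Z3) minus the right side is
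\[
(p-1)|I_1|-|J_1|-\bigl(p|I_1|-2a\bigr)=2a-|I_1|-|J_1|\geq0.
\]
From $F_I$ to $G_J$ the rank increases by $t-|J|-(p-1)|I|\geq t-d>0$, and the nullity by $n-t-(p-1)|J|-|I|\geq n-t-d>0$. This proves (Z2). So the matroid $M=M_t(H)$ exists and has rank $t$. It has no loops or coloops, since $\emptyset$ and $E$ are cyclic flats.

Suppose that $F_I\subseteq G_J$ and $M|G_J/F_I$ is disconnected, and take $Z_1,Z_2$ as in Remark \ref{remComplement}. Exactly one of them contains $e_0$, so we may write $Z_1=F_{I'}$ with $I'\supsetneq I$ and $Z_2=G_{J'}$. For $u\in I'-I$, an element of $F_u$ outside all the $D_v$ lies in $Z_1\cap Z_2$ but not in $F_I$. This is a contradiction. In particular $M$, $M/F_u$ and $M|G_v$ are connected. Furthermore $M|F_I$ is a direct sum of $|I|$ copies of $U_{p-1,p}$, and $M/G_J$ is a direct sum of $|J|$ copies of $U_{1,p}$. So the flacets are as claimed.

A $t$-set $A$ is a basis if and only if $|A\cap F_I|\leq(p-1)|I|$ and $|A-G_J|\geq|J|$ for all $I$ and $J$. These inequalities are sums of those with $|I|=1$ and $|J|=1$, which are the stated conditions.
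\end{proof}

The only disjointness graph of $M_t(H)$ is the complete graph on the $F_u$, with the $G_v$ isolated. So a flacet configuration can be written down directly from $H$ and $t$.

\begin{lemma}\label{lemmaInterpolation}
The number of stable sets of $H$ can be computed in time $m^{O(1)}$ from $m$ and the numbers of bases of $M_t(H)$, $d+1\leq t\leq2d+1$.
\end{lemma}

\begin{proof}
For $0\leq t\leq n$ let $b_t$ be the number of $t$-subsets of $E$ that contain no $F_u$ and meet every $D_v$. By inclusion--exclusion,
\begin{equation}\label{eqBases}
b_t=\sum_{I\cup J\text{ stable}}(-1)^{|I|+|J|}\binom{n-p|I|-p|J|}{t-p|I|}.
\end{equation}
In terms of falling factorials we have
\[
\binom{n-i-j}{t-i}\Big/\binom nt=\frac{(t)_i\,(n-t)_j}{(n)_{i+j}}.
\]
Hence $b_t/\binom nt$ agrees on $\{0,\dots,n\}$ with a polynomial in $t$ of degree at most $d$. By Lemma \ref{lemmaGraph} we know $d+1$ of its values, so interpolation yields all the $b_t$. From \eqref{eqBases} we get
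\[
\sum_{t=0}^n b_t\,z^t(1-z)^{n-t}=\sum_{I\cup J\text{ stable}}(-z^p)^{|I|}\bigl(-(1-z)^p\bigr)^{|J|}.
\]
Let $z$ be a primitive sixth root of unity. Then $1-z=z^{-1}$, and $z^p=-1$ because $p\equiv3\pmod6$. So the right side is the number of stable sets, and the left side can be evaluated exactly in $\mathbb Z[z]$.
\end{proof}

\begin{example}[Flacet configurations cannot be condensed]
Let $H$ be an $8$-cycle and $H'$ the disjoint union of two $4$-cycles. The graph automorphisms that preserve $U$ and $V$ lift to the matroids. So the automorphism groups of $M_t(H)$ and $M_t(H')$ both have two orbits on the flacets, consisting of the four $F_u$ and the four $G_v$. In both matroids each $G_v$ contains two of the $F_u$, and each $F_u$ lies in two of the $G_v$. The labels and the disjointness graphs agree as well. But $H$ has $47$ stable sets and $H'$ has $49$. By Lemma \ref{lemmaInterpolation}, for some $t$ the two matroids have different numbers of bases, and hence different \Tutte{} polynomials.
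\end{example}

The \emph{counting exponential time hypothesis} ($\#$ETH) asserts that, for some $c>0$, the satisfying assignments of a $3$-CNF formula in $N$ variables cannot be counted in time $O(2^{cN})$.

\begin{theorem}\label{thmHard}
Computing the number of bases $T(M;1,1)$ of a connected matroid from a flacet configuration is $\#\mathrm P$-hard, even if the ground set and the flacets are also listed explicitly. If $\#$ETH holds, there is an $\epsilon>0$ such that it cannot be done in time $2^{\epsilon m}n^{O(1)}$, where $m$ is the number of flacets.
\end{theorem}

\begin{proof}
Counting the stable sets of a bipartite graph on $m$ vertices is $\#\mathrm P$-hard by Provan and Ball \cite{PB}. Brand, Dell and Roth \cite{BDR} showed that under $\#$ETH there is an $\epsilon'>0$ such that it cannot be done in time $O(2^{\epsilon'm})$. Lemmas \ref{lemmaGraph} and \ref{lemmaInterpolation} reduce this problem in polynomial time to counting the bases of $O(m^2)$ matroids, each with $O(m^2)$ elements and exactly $m$ flacets. Both claims follow, the second with $\epsilon=\epsilon'/2$.
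\end{proof}

\end{document}
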